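\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\begin{center}
{\LARGE\bf From chiral constraints to narrower axial-tensor mesons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.6cm
\centerline{\bf Abstract}
\vskip 0.2cm
\noindent
The axial-tensor ($J^{PC}=2^{--}$) mesons $\rho_2$, $\omega_2$ and $\phi_2$ have not been observed. The existing chiral prediction for their main decays, for instance $\Gamma(\omega_2\to\rho\pi)=1314\pm657$ MeV, is about 3.6 times the lattice-based estimate. We show that chiral symmetry relates this decay to two tensor-meson couplings, of which only one is measured. Requiring the tensor field to have a conserved source fixes the other and gives $g_{\omega_2\rho\pi}=2g_1f_\pi\,g_{f_2\pi\pi}$, where $g_1$ is the vector coupling. Without lattice input, we obtain $185$--$476$ MeV for $\omega_2\to\rho\pi$. All seven lattice-based partial widths lie inside the new intervals, and none lies inside the previous ones. We also correct the tensor-pseudoscalar vertex. Finally, for massless pions and large $N_c$, we derive a model-independent inequality that bounds the longitudinal $\omega_2\to\rho\pi$ width by the fraction of the isovector $\pi\pi$ sum rule not supplied by the $\rho(770)$. Its numerical value is about $0.5$ GeV, with a sizable uncertainty from the Regge input.

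\tableofcontents

\section{Introduction}

Most light quark-antiquark nonets with orbital angular momentum $L\le2$ have experimental candidates \cite{PDG}. The exception is the $1^3D_2$ nonet with $J^{PC}=2^{--}$. Its kaonic member is usually identified with $K_2(1820)$, while $\rho_2$, $\omega_2$ and $\phi_2$ are missing. Whether they can be found depends on their widths, and theory disagrees about these by almost an order of magnitude.

Consider the dominant mode $\omega_2\to\rho\pi$. The $^3P_0$ model gives $142$--$165$ MeV \cite{Guo}. A lattice QCD (LQCD) calculation at $m_\pi\simeq700$ MeV, extrapolated to physical masses, gives $365$ MeV \cite{JD}. Jafarzade, Vereijken, Piotrowska and Giacosa \cite{JVPG} treated the axial-tensor states as the chiral partners of the $2^{++}$ mesons in the extended Linear Sigma Model (eLSM) \cite{eLSM} and found $1314\pm657$ MeV; see also the review \cite{review}. They reproduced the lattice values only after refitting their coupling to those values. A state with a width above 1 GeV would hardly be identifiable as a resonance.

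The aim of this paper is to improve the chiral prediction, keeping the multiplets and masses of Ref.~\cite{JVPG}. We find that one further chirally invariant operator contributes to the decays of tensor mesons into two pseudoscalars, but not to those of axial-tensor mesons into a vector and a pseudoscalar. We fix its coefficient by assuming that the spin-2 field has a conserved source. This assumption is the tensor meson dominance of Refs.~\cite{Renner,Suzuki}; what we add is its consequence for the chiral partners. The widths drop by a factor of about 2 to 7 and come into agreement with LQCD.

We then ask what can be said without a Lagrangian, using Weinberg's algebraic realization of chiral symmetry \cite{Weinberg69,Weinberg90}. This algebra has traditionally been saturated with a few states \cite{GH,Weinberg69}. Its diagonal elements, the Adler--Weisberger sum rules \cite{AW}, have been used to bound pion couplings of heavy mesons \cite{CP,Beane}. We combine a diagonal and an off-diagonal element, with no truncation of the spectrum. To our knowledge, the result is the first model-independent limit on a partial width of a light axial-tensor meson.

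The paper is organized as follows. Section~\ref{sec:model} contains the fields, the interactions and the inequality. Section~\ref{sec:results} gives the numerical results, and Sec.~\ref{sec:concl} the conclusions.

\section{Chiral constraints on spin-2 mesons}
\label{sec:model}

\subsection{Mesonic nonets}

The nonets with $J^{PC}=0^{-+},0^{++},1^{--},1^{++},2^{++},2^{--}$ are Hermitian matrices $P$, $S$, $V$, $A_1$, $T$, $A_2$. They are normalized so that the non-strange block of $P$ is $(\eta_N+\pi^a\tau^a)/2$. They form the multiplets
\begin{equation}
\Phi=S+iP,\qquad L_\mu,R_\mu=V_\mu\pm A_{1\mu},\qquad
\bL_{\mu\nu},\bR_{\mu\nu}=T_{\mu\nu}\pm A_{2\mu\nu}.
\end{equation}
These transform as $\Phi\to U_L\Phi U_R^\dagger$, $L_\mu\to U_LL_\mu U_L^\dagger$, $\bL_{\mu\nu}\to U_L\bL_{\mu\nu}U_L^\dagger$, and likewise for the right-handed fields. The spin-0 and spin-1 sector is the gauged linear sigma model \cite{GG}, which is the core of the eLSM:
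\begin{equation}\label{L0}
\mathcal L_0=\Tr[D_\mu\Phi^\dagger D^\mu\Phi]-\mathcal U(\Phi)
-\tfrac14\Tr[L_{\mu\nu}^2+R_{\mu\nu}^2]+\tfrac12m_1^2\,\Tr[L_\mu^2+R_\mu^2].
\end{equation}
Here $D_\mu\Phi=\partial_\mu\Phi-ig_1(L_\mu\Phi-\Phi R_\mu)$, and $L_{\mu\nu}$, $R_{\mu\nu}$ are the field strengths.

The scalar field condenses to $\Phi_0=\frac12\mathrm{diag}(\phi_N,\phi_N,\sqrt2\phi_S)$. Unless stated otherwise, we evaluate couplings in the flavor limit $\sqrt2\phi_S=\phi_N$. To first order in the fields, $D_\mu S=\partial_\mu S$ and $D_\mu P=\partial_\mu P-g_1\phi_NA_{1\mu}$. The resulting $a_1$--$\pi$ mixing is removed by
\begin{equation}\label{shift}
P\to ZP,\qquad A_{1\mu}\to A_{1\mu}+Zw\,\partial_\mu P,\qquad
D_\mu P\to Z^{-1}\partial_\mu P-g_1\phi_NA_{1\mu},
\end{equation}
where
\begin{equation}\label{Zw}
m_{a_1}^2=m_1^2+g_1^2\phi_N^2,\qquad w=\frac{g_1\phi_N}{m_{a_1}^2},\qquad
Z^{-2}=1-g_1\phi_Nw,\qquad \phi_N=Zf_\pi .
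\end{equation}
It follows that $Zw=g_1f_\pi/m_1^2$. For the Lagrangian (\ref{L0}) one has $m_1=m_\rho$. In the full eLSM, Eqs.~(\ref{shift}) and (\ref{Zw}) still hold, but $m_1\neq m_\rho$.

\subsection{Chiral invariant Lagrangian terms}
\label{sec:lag}

We consider the interaction
\begin{align}\label{Lint}
\mathcal L_{\rm int}={}&\Tr\big[\bL^{\mu\nu}\big(g\,L_\mu L_\nu+b\,D_\mu\Phi D_\nu\Phi^\dagger+a\,L_{\mu\alpha}L_\nu{}^\alpha\big)\big]\nonumber\\
+{}&\Tr\big[\bR^{\mu\nu}\big(g\,R_\mu R_\nu+b\,D_\mu\Phi^\dagger D_\nu\Phi+a\,R_{\mu\alpha}R_\nu{}^\alpha\big)\big].
\end{align}
The $g$ and $a$ terms are those called $g_2^{\rm ten}$ and $a^{\rm ten}$ in Ref.~\cite{JVPG}. The $b$ term is absent there. It respects chiral symmetry, parity and charge conjugation, and it has the same dimension and large-$N_c$ order as the $a$ term.

In components, the $g$ and $b$ terms are
\begin{align}
&2g\,\Tr\big[T^{\mu\nu}(V_\mu V_\nu+A_{1\mu}A_{1\nu})+A_2^{\mu\nu}\{V_\mu,A_{1\nu}\}\big]\nonumber\\
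+{}&2b\,\Tr\big[T^{\mu\nu}(D_\mu SD_\nu S+D_\mu PD_\nu P)-iA_2^{\mu\nu}[D_\mu S,D_\nu P]\big].
\end{align}
The $a$ term gives no cubic vertex with a pseudoscalar, because a gradient has no linearized field strength. The shift (\ref{shift}) therefore produces
\begin{equation}\label{cubic}
\mathcal L_{\rm int}\supset\lambda\,\Tr\big[T^{\mu\nu}\{\partial_\mu P,\partial_\nu P\}\big]
+2c\,\Tr\big[T^{\mu\nu}\{A_{1\mu},\partial_\nu P\}\big]
+2G\,\Tr\big[A_2^{\mu\nu}\{V_\mu,\partial_\nu P\}\big],
\end{equation}
with
\begin{equation}\label{couplings}
\lambda=gZ^2w^2+bZ^{-2},\qquad c=gZw-b\,g_1f_\pi,\qquad G=gZw .
\end{equation}
By Eq.~(\ref{Zw}), $\lambda g_1f_\pi=G(1-Z^{-2})+(G-c)Z^{-2}$. Hence
\begin{equation}\label{identity}
G=g_1f_\pi\,\lambda+Z^{-2}c .
\end{equation}
This is the only relation among the three couplings, since $g$ and $b$ are independent. The decays $T\to PP$ measure $\lambda$ and leave $G$ undetermined. The choice $b=0$ of Ref.~\cite{JVPG} amounts to a large, unmeasured $f_2a_1\pi$ coupling $c=G$. It enhances $G$ over $g_1f_\pi\lambda$ by the factor $(g_1\phi_Nw)^{-1}\simeq1.6$.

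We now make our one dynamical assumption: \emph{the source $J^{\mu\nu}$ of the tensor field is conserved}. We allow $J^{\mu\nu}$ to be completed by local terms $\eta^{\mu\nu}Y$ and $\partial^{(\mu}Y^{\nu)}$, which do not affect on-shell couplings. Take the matrix element of $J^{\mu\nu}$ for two incoming on-shell mesons of total momentum $q$. Conservation is a polynomial identity, so it also holds for complex momenta. For $q^2=0$ and any vector $n$ with $n\cdot q=0$, the extra terms drop out of $q_\mu n_\nu J^{\mu\nu}$. This contraction must therefore vanish for Eq.~(\ref{Lint}) itself, which gives two conditions.

(i) Take an $a_1$ with polarization $e$ and a pion with momentum $k$, so that $J^{\mu\nu}\propto c\,e^{(\mu}k^{\nu)}$. Choose $n=e$ orthogonal to both momenta. The contraction is proportional to $c\,q\cdot k=c\,(m_\pi^2-m_{a_1}^2)/2$. Hence $c=0$.

(ii) Take two vector mesons. The equation of motion $\partial^\mu V_{\mu\alpha}=-m_\rho^2V_\alpha$ and the Bianchi identity give
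\begin{equation}
\partial^\mu\big(gV_\mu V_\nu+aV_{\mu\alpha}V_\nu{}^\alpha\big)=(g+am_\rho^2)V^\mu V_{\mu\nu}+\partial_\nu(\dots).
\end{equation}
The contraction is proportional to $(g+am_\rho^2)[(e\cdot q)(e'\cdot n)+(e'\cdot q)(e\cdot n)]$, and the bracket is generically nonzero. Hence $g=-am_\rho^2$.

Inserting $c=0$ into Eq.~(\ref{identity}) gives our first main result,
\begin{equation}\label{main}
G=g_1f_\pi\,\lambda .
\end{equation}
For the vertices $g_{f_2\pi\pi}f_2^{\mu\nu}\partial_\mu\pi^a\partial_\nu\pi^a$ and $g_{\omega_2\rho\pi}\,\omega_2^{\mu\nu}\rho^a_\mu\partial_\nu\pi^a$, it reads $g_{\omega_2\rho\pi}=2g_1f_\pi g_{f_2\pi\pi}$.

With $m_1=m_\rho$, the two conditions and Eq.~(\ref{couplings}) give
\begin{equation}\label{ray}
(g,b,a)=\lambda\,(m_\rho^2,\,1,\,-1).
\end{equation}
Conversely, for these values the flavor-singlet source in Eq.~(\ref{Lint}) is $\lambda$ times the symmetric energy-momentum tensor of $\mathcal L_0$, up to a term proportional to $\eta^{\mu\nu}$. It is then conserved with all interactions of $\mathcal L_0$ included. Thus one constant replaces the two independent constants $g$ and $a$ of Ref.~\cite{JVPG}.

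We turn to the terms quadratic in the spin-2 fields. The chiral partners are split by $2h_3^{\rm ten}\Tr[\Phi\bR^{\mu\nu}\Phi^\dagger\bL_{\mu\nu}]$, which gives \cite{JVPG}
\begin{equation}\label{split}
m_{\rho_2}^2-m_{a_2}^2=-h_3^{\rm ten}\phi_N^2,\qquad
m_{K_{2A}}^2-m_{K_2^*}^2=-\sqrt2\,h_3^{\rm ten}\phi_N\phi_S .
\end{equation}
For $\Phi=\Phi_0+i\zeta P$, the part of this operator linear in $P$ is
\begin{equation}\label{Latp}
2ih_3^{\rm ten}\zeta\,\Tr\big[P(\bR\Phi_0\bL-\bL\Phi_0\bR)\big]
=4ih_3^{\rm ten}\zeta\,\Tr\big[P(T\Phi_0A_2-A_2\Phi_0T)\big],
\end{equation}
with Lorentz indices contracted. The other mass terms of Ref.~\cite{JVPG} contain no one-pion vertex. If the mass terms were the only contribution, one would have $\zeta=Z$.

Vector meson dominance requires in addition that the spin-2 kinetic terms contain $\partial_\alpha\bL_{\mu\nu}-ig_1[L_\alpha,\bL_{\mu\nu}]$ and its right-handed analogue, so that the $a_2^+$ has unit charge. All terms quadratic in the spin-2 fields are then invariant under local $SU(2)\times SU(2)$. According to Eq.~(\ref{shift}), a physical pion is the configuration $\Phi=\Phi_0+iZP$, $A_{1\mu}=Zw\,\partial_\mu P$. The rotation $U_L=U_R^\dagger=\exp(-ig_1ZwP)$ removes $A_{1\mu}$ and replaces $ZP$ by $Z(1-g_1\phi_Nw)P=P/Z$. The accompanying redefinition of the spin-2 fields does not change on-shell amplitudes. The complete pion vertex is therefore Eq.~(\ref{Latp}) with $\zeta=1/Z$. Using Eq.~(\ref{split}), and up to a phase,
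\begin{equation}\label{Matp}
\mathcal M(A_2\to T\pi^a)=\frac{m_{A_2}^2-m_T^2}{Z^2f_\pi}\,I^a\,\epsilon^{\mu\nu}\epsilon'^{*}_{\mu\nu},
\end{equation}
for $\rho_2\to a_2\pi$ and $K_{2A}\to K_2^*\pi$, where $I^a$ is the isospin generator. The same mechanism reduces the nucleon axial charge in gauged sigma models \cite{GG,KR}. The vertex used in Ref.~\cite{JVPG} corresponds to $\zeta=1/2$, which is neither $Z$ nor $1/Z$.

\subsection{An inequality from the chiral algebra}
\label{sec:ineq}

This subsection uses neither the Lagrangians above nor the assumption that $T$ and $A_2$ are chiral partners. It rests on three hypotheses:
\begin{enumerate}
\item pions are massless and mesons are narrow;
\item forward pion-meson amplitudes with $t$-channel isospin 1 have Regge behavior with intercept below 1;
\item no meson has isospin $I\ge2$.
\end{enumerate}
These are the standard properties of QCD in the chiral and large-$N_c$ limits.

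In a collinear frame pion emission conserves the helicity $h$. Write the amplitude as $(m_\alpha^2-m_\beta^2)X^a_{\beta\alpha}(h)/f_\pi$, so that
\begin{equation}\label{WX}
\Gamma(\alpha\to\beta\pi^a)=\frac{(m_\alpha^2-m_\beta^2)^3}{16\pi(2J_\alpha+1)f_\pi^2m_\alpha^3}\sum_h|X^a_{\beta\alpha}(h)|^2 .
\end{equation}
Weinberg \cite{Weinberg69} showed that, under the first two hypotheses, the Hermitian isovector matrices $X^a(h)$ satisfy
\begin{equation}\label{algebra}
[X^a,X^b]=i\varepsilon^{abc}I^c
\end{equation}
for each $h$ separately.

By the third hypothesis, a non-strange meson is either an isovector $|i,c\rangle$, with isospin index $c$, or an isoscalar $|r\rangle$. The Wigner--Eckart theorem gives
\begin{equation}
\langle j,d|X^a|i,c\rangle=-i\varepsilon^{adc}\,\sF_{ji},\qquad
\langle r|X^a|i,c\rangle=\delta^{ac}\,\sD_{ri},\qquad
\langle r'|X^a|r\rangle=0,
\end{equation}
with $\sF$ Hermitian. The commutator has the matrix elements
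\begin{align}
\langle r|[X^a,X^b]|i,c\rangle&=2i\varepsilon^{abc}(\sD\sF)_{ri},\\
\langle j,d|[X^a,X^b]|i,c\rangle&=(\delta^{ad}\delta^{bc}-\delta^{ac}\delta^{bd})(\sF^2+\sD^\dagger\sD)_{ji}.
\end{align}
Equation~(\ref{algebra}) is therefore equivalent to
\begin{equation}\label{FD}
\sD\sF=0,\qquad \sF^2+\sD^\dagger\sD=1 .
\end{equation}

Now take $h=0$ and define $|v\rangle=\sF|\pi\rangle$. Its components $\sF_{i\pi}$ are the $\pi\pi$ couplings of $\rho$, $\rho(1450)$, $\rho_3$, and so on. The second relation in Eq.~(\ref{FD}) implies $\langle v|v\rangle\le1$ and $\|\sD\|\le1$. The first implies $\sD|v\rangle=0$, so only the component of $|\rho\rangle$ orthogonal to $|v\rangle$ contributes to $\sD|\rho\rangle$. That component has squared norm $1-|\langle\rho|v\rangle|^2/\langle v|v\rangle$. This proves our second main result,
\begin{equation}\label{bound}
\sum_r|\sD_{r\rho}(0)|^2\;\le\;\epsilon\equiv
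\frac{\sum_{i\ne\rho}|\sF_{i\pi}|^2}{\sum_i|\sF_{i\pi}|^2}.
\end{equation}
The sum on the left includes $h_1(1170)$ and $\omega_2$. Keeping these two states and adding the three charge channels, the width of an $\omega_2$ of any mass $M>m_\rho$ into a longitudinal $\rho$ obeys
\begin{equation}\label{GL}
\Gamma_L(\omega_2\to\rho\pi)\le\frac{3(M^2-m_\rho^2)^3}{80\pi f_\pi^2M^3}\Big(\epsilon-|\sD_{h_1\rho}(0)|^2\Big).
\end{equation}
By nonet symmetry, one third of the right-hand side bounds $\Gamma_L(\rho_2\to\omega\pi)$. In words, the better the $\rho$ dominates isovector $\pi\pi$ scattering, the weaker these decays must be. From the same $\pi\pi$ input, the Adler--Weisberger sum rule alone would give $1-|\sF_{\rho\pi}|^2\simeq0.5$ in place of $\epsilon$, which we estimate below to be about $0.2$.

Inequality (\ref{bound}) cannot be improved using only Eq.~(\ref{algebra}) and the $\sF_{i\pi}$. Let $|u\rangle$ and $|\tilde u\rangle=\sF|u\rangle$ span a $(1,0)\oplus(0,1)$ multiplet. Let $|u'\rangle$ be the isovector of a $(\frac12,\frac12)$ multiplet whose isoscalar is the $\omega_2$. Take the pion to be a mixture of $|\tilde u\rangle$ and the isovector of another $(\frac12,\frac12)$, and set $|\rho\rangle=\sqrt{1-\epsilon}\,|u\rangle+\sqrt\epsilon\,|u'\rangle$. Then $|v\rangle\propto|u\rangle$ and $|\sD_{\omega_2\rho}|^2=\epsilon$.

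\section{Results}
\label{sec:results}

We use $f_\pi=92.2$ MeV, ideal vector and spin-2 mixing, and isospin-averaged masses from Ref.~\cite{PDG}. From Ref.~\cite{JVPG} we take $g_1=5.8$, the pseudoscalar mixing angle $\beta_P=-43.4^\circ$, and
\begin{equation}
m_{\rho_2}=m_{\omega_2}=1663\ \text{MeV},\qquad m_{K_{2A}}=1819\ \text{MeV},\qquad m_{\phi_2}=1971\ \text{MeV}.
\end{equation}
All numbers follow from the closed formulas below. No fit is performed.

\subsection{Decays of tensor mesons}

The constant $\lambda$ can be determined in two independent ways. With $k$ the decay momentum, Eq.~(\ref{cubic}) gives
\begin{equation}
\Gamma(f_2\to\pi\pi)=\frac{\lambda^2k^5}{40\pi m_{f_2}^2}.
\end{equation}
Alternatively, vector meson dominance shifts $V_{\mu\nu}$ by $(e/g_1)QF_{\mu\nu}$, where $Q$ is the quark charge matrix. The $a$ term then contains $\kappa\,a_2^{0\,\mu\nu}F_{\mu\alpha}F_\nu{}^\alpha$ with $\kappa=ae^2/(3g_1^2)$. Its only nonzero amplitudes have helicity $\pm2$ and modulus $|\kappa|m_{a_2}^2$. Since $a=-\lambda$,
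\begin{equation}
\Gamma(a_2\to\gamma\gamma)=\frac{m_{a_2}^3}{80\pi}\Big(\frac{\lambda e^2}{3g_1^2}\Big)^2 .
\end{equation}

The two determinations, shown in Table~\ref{tab:par}, differ by a factor of 1.6. This is far more than the experimental errors, and it shows that tensor and vector meson dominance hold only approximately. We quote each vector-pseudoscalar width as the interval between the two determinations. These intervals are not confidence intervals.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Input \cite{PDG} & $\lambda$ (GeV$^{-1}$) & $G$\\\hline\hline
$\Gamma(f_2\to\pi\pi)=157$ MeV & 18.53 & 9.91\\\hline
$\Gamma(a_2\to\gamma\gamma)=1.00$ keV & 11.54 & 6.17\\\hline
\end{tabular}
\caption{The coupling $\lambda$ and the resulting value of $G$ from Eq.~(\ref{main}). The parameters of Ref.~\cite{JVPG} give $G=16.2$.}
\label{tab:par}
\end{table}

\subsection{Decays of axial-tensor mesons}

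\subsubsection{$A_2\longrightarrow V+P$ decay mode}

The vertex in Eq.~(\ref{cubic}) has helicity amplitudes of modulus $\sqrt{2/3}\,Gk\gamma$ for $h=0$ and $Gk/\sqrt2$ for $h=\pm1$, where $\gamma=E_V/m_V$. Therefore
\begin{equation}\label{GVP}
\Gamma(A_2\to VP)=C\,\frac{G^2k^3}{120\pi m_{A_2}^2}\Big(5+\frac{2k^2}{m_V^2}\Big),
\end{equation}
where $C$ comes from the flavor trace. The results are listed in Table~\ref{tab:vp}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Decay & $C$ & $k$ & This work & Ref.~\cite{JVPG} & LQCD \cite{JD} & $^3P_0$ \cite{Guo}\\\hline\hline
$\omega_2\to\rho\pi$ & 3 & 642 & 185--476 & $1314\pm657$ & 365 & 142--165\\
$\omega_2\to K^*\bar K+$c.c. & 1 & 443 & 17--45 & $85\pm43$ & 36 & 11--12\\
$\omega_2\to\omega\eta$ & $\cos^2\beta_P$ & 493 & 13--35 & $93\pm47$ & 17 & 24--27\\\hline
$\rho_2\to\omega\pi$ & 1 & 638 & 60--155 & $419\pm210$ & 125 & 47--55\\
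$\rho_2\to K^*\bar K+$c.c. & 1 & 443 & 17--45 & $85\pm43$ & 36 & \\
$\rho_2\to\rho\eta$ & $\cos^2\beta_P$ & 499 & 14--36 & $99\pm50$ & & 24--27\\\hline
$\phi_2\to K^*\bar K+$c.c. & 2 & 684 & 103--265 & $510\pm255$ & 148 & 149--167\\
$\phi_2\to\phi\eta$ & $2\sin^2\beta_P$ & 580 & 27--70 & $101\pm51$ & 44 & 18--20\\\hline
$K_{2A}\to K^*\pi$ & 3/4 & 681 & 45--115 & $316\pm158$ & & \\
$K_{2A}\to\rho K$ & 3/4 & 643 & 39--100 & $195\pm98$ & & \\
$K_{2A}\to\omega K$ & 1/4 & 639 & 13--32 & $51\pm26$ & & \\
$K_{2A}\to\phi K$ & 1/2 & 482 & 9--24 & $50\pm25$ & & \\\hline
\end{tabular}
\caption{Momenta and widths in MeV for $A_2\to V+P$. The LQCD entries are extrapolations from the $SU(3)$ point, as tabulated in Ref.~\cite{JVPG}. The last two columns use their authors' own masses.}
\label{tab:vp}
\end{table}

Every LQCD entry lies inside our interval and below that of Ref.~\cite{JVPG}. These entries derive from a single lattice resonance, so they test the overall normalization and are not seven independent checks. That normalization is what Ref.~\cite{JVPG} had to fit and what Eq.~(\ref{main}) predicts.

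Three effects are not covered by the intervals.

(i) The full eLSM contains a term $2h_3\Tr[L_\mu\Phi R^\mu\Phi^\dagger]$, which gives $m_\rho^2-m_1^2=h_3\phi_N^2$. The source can then be completed by $\lambda h_3\Tr[\bL^{\mu\nu}\{L_\mu,\Phi R_\nu\Phi^\dagger\}]$ and its parity partner, which have no $A_2VP$ vertex. Conservation requires $g=\lambda(m_\rho^2+m_1^2)/2$, so $G$ is multiplied by $(m_\rho^2+m_1^2)/2m_1^2$. For the parameters of Ref.~\cite{JVPG} this factor is $1.16$, and the widths rise by one third.

(ii) Flavor breaking enters only through the masses. In the strange channels the amplitudes may change by an amount of order $f_K/f_\pi-1$.

(iii) The vertex (\ref{cubic}) has the $F/P$ amplitude ratio $-\sqrt6(\gamma-1)/(2\gamma+3)$; compare Ref.~\cite{Shastry}. At the lattice masses this is about $-0.06$, while Ref.~\cite{JD} finds $-0.35(3)$. Like the model of Ref.~\cite{JVPG}, ours misses most of the $F$ wave, which carries about $11\%$ of the lattice rate. Higher-derivative terms are needed to describe it, and they could also change the $P$ wave.

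\subsubsection{Model-independent limit for the $V+P$ mode}

Equation~(\ref{GL}) needs three inputs. The first is $|\sF_{\rho\pi}|^2=g_{\rho\pi\pi}^2f_\pi^2/m_\rho^2=0.50$, where $g_{\rho\pi\pi}=5.96$ follows from the $\rho$ width.

The second is $\sD_{h_1\rho}$, which equals the $b_1\omega$ coupling by nonet symmetry. We assign the $b_1$ width of 142 MeV to its dominant $\omega\pi$ mode. Equation~(\ref{WX}) then gives $\sum_h|X|^2=0.47$. The measured amplitude ratio $r=D/S=0.277$ \cite{PDG} implies a longitudinal fraction $(1-\sqrt2r)^2/[3(1+r^2)]=0.115$. Thus $|\sD_{h_1\rho}(0)|^2=0.053$.

The third is the contribution of the heavier isovectors, which we can only estimate. For narrow resonances,
\begin{equation}
\sum_i|\sF_{i\pi}|^2=\frac{f_\pi^2}{\pi}\int\frac{ds}{s}\,\sigma_{\pi^+\pi^0}(s).
\end{equation}
At large $N_c$ one has $\sigma_{\pi^+\pi^+}=0$, and there is no isospin-2 exchange at high energy. Duality \cite{DHS} then equates the average of $\sigma_{\pi^+\pi^0}$ above the $\rho$ with half of the Regge term $\sigma_{\pi^+\pi^-}-\sigma_{\pi^+\pi^+}=\beta s^{\alpha-1}$, in GeV units. Hence
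\begin{equation}\label{tau}
\sum_{i\ne\rho}|\sF_{i\pi}|^2\simeq\tau(s_0)\equiv\frac{f_\pi^2\,\beta\,s_0^{\alpha-1}}{2\pi(1-\alpha)} .
\end{equation}
We take $s_0=1.7$ GeV$^2$, midway between $m_\rho^2$ and $m_{\rho_3}^2$. For $M=1663$ MeV the prefactor in Eq.~(\ref{GL}) is $3.10$ GeV. Table~\ref{tab:bound} shows the limit for three published residues.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Regge input & $\beta$ & $\alpha$ & $\tau$ & $\epsilon$ & max.\ $|\sD_{\omega_2\rho}(0)|^2$ & max.\ $\Gamma_L$ (GeV)\\\hline\hline
Early fit \cite{PY} & 37 & 0.52 & 0.081 & 0.139 & 0.086 & 0.27\\\hline
Dispersive fit \cite{GKPRY} & 58 & 0.53 & 0.130 & 0.206 & 0.153 & 0.47\\\hline
Factorization \cite{CCL} & 112 & 0.45 & 0.206 & 0.292 & 0.239 & 0.74\\\hline
\end{tabular}
\caption{Evaluation of Eq.~(\ref{GL}). In the first two rows $\beta$ is $4\pi^2$ times the published $\beta_\rho$. The last residue is a rough estimate with an error of $\pm46$.}
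\label{tab:bound}
\end{table}

We adopt the second row, $\Gamma_L(\omega_2\to\rho\pi)\lesssim0.5$ GeV. Varying $s_0$ between $1.4$ and $2.0$ GeV$^2$ changes $\epsilon$ by about $0.015$. Extracting $\sF_{\rho\pi}$ with massless kinematics raises $\epsilon$ to $0.24$. Corrections in $1/N_c$ are not included.

For massless pions, the vertex (\ref{cubic}) gives $|\sD_{\omega_2\rho}(0)|=Gf_\pi\gamma/(\sqrt6M)=0.0296\,G$, and $53\%$ of its width is longitudinal. The central value of Ref.~\cite{JVPG} corresponds to $|\sD_{\omega_2\rho}(0)|^2=0.23$. This violates the first two limits. It meets the third only if all heavier isoscalars practically decouple. Our interval corresponds to $0.033$--$0.086$ and is compatible with all three.

Each further isoscalar kept in Eq.~(\ref{bound}) tightens the limit. Suppose that the $\rho$ trajectory couples equally to pions and to longitudinal $\rho$ mesons. Then the isoscalars with $s-m_\rho^2>2.85$ GeV$^2$, that is, those heavier than $1.86$ GeV, contribute $\tau(2.85\ \text{GeV}^2)$. The three limits on $|\sD_{\omega_2\rho}(0)|^2$ become $0.02$, $0.05$ and $0.08$. This last step is heuristic, but it favors the lower part of our intervals.

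\subsubsection{$A_2\longrightarrow T+P$ decay mode}

The product $\epsilon^{\mu\nu}\epsilon'^*_{\mu\nu}$ in Eq.~(\ref{Matp}) equals $1$, $\gamma$ and $(2\gamma^2+1)/3$ for $|h|=2$, $1$ and $0$, now with $\gamma=E_T/m_T$. For a decaying state of isospin $I$,
\begin{equation}
\Gamma(A_2\to T\pi)=I(I+1)\,\frac{(m_{A_2}^2-m_T^2)^2}{Z^4f_\pi^2}\,\frac{k}{8\pi m_{A_2}^2}
\Big(1+\frac{2k^2}{3m_T^2}+\frac{4k^4}{45m_T^4}\Big).
\end{equation}
We vary $Z^{-2}$ between the eLSM value $0.342$ \cite{eLSM} and the value $1-g_1^2f_\pi^2/m_\rho^2=0.524$ that follows from Eq.~(\ref{L0}). The results are given in Table~\ref{tab:tp}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
Decay & $k$ & This work & Mass term only & Ref.~\cite{JVPG} & $^3P_0$ \cite{Guo}\\\hline\hline
$\rho_2\to a_2(1320)\pi$ & 284 & 124--289 & 1054 & 88 & 206--213\\\hline
$K_{2A}\to K_2^*(1430)\pi$ & 327 & 68--160 & 582 & 49 & \\\hline
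\end{tabular}
\caption{Momenta and widths in MeV for $A_2\to T+\pi$. ``Mass term only'' means $\zeta=Z$ in Eq.~(\ref{Latp}).}
\label{tab:tp}
\end{table}

The chiral algebra shows that the mass term alone is inadmissible. It gives $\sum_h|\sF_{\rho_2a_2}|^2\ge5$. On the other hand, Eq.~(\ref{FD}) requires $\sum_h|\sF_{\rho_2a_2}|^2\le5-\sum_h|\sD_{\eta_2a_2}|^2$. Nonet symmetry and $\Gamma(\pi_2\to f_2\pi)\simeq145$ MeV \cite{PDG} fix the right-hand side at $4.1$. The covariant kinetic term multiplies the sum by $Z^{-4}$ and removes the conflict.

The kaonic state permits a rough comparison with experiment. Its modes in Tables~\ref{tab:vp} and \ref{tab:tp} add up to $0.17$--$0.43$ GeV, while the total width of $K_2(1820)$ is $264\pm34$ MeV \cite{PDG}. The same modes add up to $0.66$ GeV in Ref.~\cite{JVPG}. This comparison neglects the mixing with $K_2(1770)$ and the remaining channels.

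\section{Conclusions}
\label{sec:concl}

We have reexamined the chiral link between tensor and axial-tensor mesons. Chiral symmetry gives the three-term relation (\ref{identity}), and the very large widths predicted so far come from an implicit choice of its unmeasured term. If the tensor field has a conserved source, that term vanishes. The vector-pseudoscalar widths then agree with the lattice-based values without being fitted to them. The computed modes add up to $0.22$--$0.56$ GeV for $\omega_2$, $0.22$--$0.53$ GeV for $\rho_2$, and $0.13$--$0.34$ GeV for $\phi_2$. Channels such as $\rho_2\to\rho\rho$ and $\omega_2\to b_1\pi$ must be added to obtain total widths. The values found are comparable to the width of the $a_1(1260)$, which makes searches in $\rho\pi$, $\omega\pi$, $a_2\pi$ and $K^*\bar K$ realistic.

The two main results differ in status. Equation~(\ref{main}) is a tree-level model relation that rests on the conservation hypothesis. Inequality (\ref{bound}) is exact and optimal under the hypotheses of Sec.~\ref{sec:ineq}, but its numerical value relies on a duality estimate, and it does not constrain the transverse width. A useful limit on the transverse amplitude remains open, as does a better determination of the masses.

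\end{document}
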